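# Counting Edges Instead of Iterations: A Simpler Analysis of Forward Push

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Forward Push* is a standard algorithm for computing the *Personalized PageRank* (PPR) vector of a source node in a directed graph with $m$ edges. Wu, Gan, Wei and Zhang (SIGMOD 2021) proved that its first-in-first-out implementation, run with threshold $r_{\max}=\lambda/m$, stops in $O(m\log\frac1\lambda)$ time. Their proof follows the passes over the queue, whose cost and progress both vary, and it treats the end of the execution separately.

We give a simpler proof of the same theorem. It rests on one lemma: any consecutive pushes that together update at least $m$ edges remove at least an $\alpha$ fraction of the total residue, where $\alpha$ is the stopping probability. The lemma is the sum of two inequalities, and one more inequality gives the theorem.

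## 1 Introduction

Personalized PageRank measures how relevant each node of a graph is to a source node $s$. A *high-precision single-source* query asks for all these values up to an $\ell_1$-error $\lambda$. There are two classical ways to answer it.

**Power Iteration.** This method sweeps over all $m$ edges repeatedly. Every sweep has the same cost and multiplies the error by $1-\alpha$, so the bound $O(m\log\frac1\lambda)$ is immediate.

**Forward Push.** This method, due to Andersen, Chung and Lang [1], works only at nodes that hold enough unprocessed probability mass, or *residue*. Their analysis gives $O(m/\lambda)$ time. Wu et al. [6] showed that with a first-in-first-out queue the time is in fact $O(m\log\frac1\lambda)$.

The proof in [6] is the simplest earlier proof that we know of. It has four steps:

1. Divide the execution into iterations, one for each pass over the queue.
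2. Use an inequality between ratios of sums to give each iteration a contraction factor that depends on its cost.
3. Bound the product of these unequal factors by an exponential, and locate the iteration at which it drops below $\lambda$.
4. Bound the rest of the execution by a second lemma, since reaching error $\lambda$ does not empty the queue.

Later analyses [3, 8] also work with iterations and varying factors. This suggests a question:

> *Can Forward Push be analysed like Power Iteration, with one unit of work and one contraction factor?*

**Our Contributions.** We show that it can.

- **A Fixed Contraction Factor.** Any consecutive pushes that update at least $m$ edges make as much progress as a sweep of Power Iteration, even if they miss most of the graph (Lemma 4.2).
- **A Simpler Proof.** The theorem of [6] then follows from the single inequality $\alpha\lambda\le(1-\alpha)^k$. The proof needs no sequence of iterations, no ratios, no product of unequal factors and no second phase.

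**Paper Organization.** Sections 2 and 3 describe the problem and the algorithm. Section 4 contains the whole proof. Section 5 is an optional supplement on explicit constants. Section 6 discusses related work, and Section 7 concludes.

## 2 Problem Formulation

We use the setting of [6]. Let $G=\langle V,E\rangle$ be a directed graph with $n$ nodes and $m$ edges. A node $v$ has out-neighbors $N_{out}(v)$ and out-degree $d_v$, so $m=\sum_v d_v$. As in [6], a node without out-edges is given an edge to the source. Thus $d_v\ge1$ for all $v$, and $n\le m$. Arithmetic operations take unit time.

**Personalized PageRank.** Fix a constant $\alpha\in(0,1)$. At each step, an *$\alpha$-random walk* stops with probability $\alpha$ and otherwise moves to a uniformly random out-neighbor. The PPR vector $\vec\pi_s$ is the distribution of the last node of such a walk from $s$.

**High-Precision Queries.** Given $s$ and $\lambda$, the task is to output a vector $\hat\pi_s$ with $\|\hat\pi_s-\vec\pi_s\|_1\le\lambda$.

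## 3 Preliminaries of Forward Push

The algorithm stores a *reserve* $\hat\pi(s,v)$ and a nonnegative *residue* $r(s,v)$ at each node $v$. We write $r_{\rm sum}=\sum_v r(s,v)$. A node is *active* if $r(s,v)>d_v\, r_{\max}$. Throughout, $0<r_{\max}<\frac1{2m}$ and $\lambda=m\,r_{\max}$.

**Algorithm 1: FIFO-FwdPush**

```
1  set all reserves and residues to 0;  r(s,s) ← 1;  Q ← (s)
2  while Q is not empty:
3      remove the front node v of Q;  x ← r(s,v);  r(s,v) ← 0
4      π̂(s,v) ← π̂(s,v) + α·x
5      for each u in N_out(v):
6          r(s,u) ← r(s,u) + (1−α)·x/d_v
7          if u is active and not in Q, append u to Q
8  return the reserves and the residues
```

This is Algorithm 2 of [6], with $r(s,v)$ cleared before the inner loop, as in [7]. The order matters only at a self-loop, where clearing afterwards would discard probability mass.

**The Push Operation.** Lines 3–7 form a *push* on $v$. We say that it *processes* mass $x$ at *cost* $d_v$. With one flag per node for membership in $Q$, an execution of total cost $T$ takes $O(m+T)$ time.

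**Basic Facts.** Three facts can be read off the code.

- **(F1)** *Between pushes, $Q$ contains exactly the active nodes, each once.* The source starts active because $d_s r_{\max}<1$. A residue falls only when its node is removed from $Q$, and every increase is followed by the test in Line 7.
- **(F2)** *Pushes of total cost $c$ process mass at least $c\,r_{\max}$.* By (F1), every push has $x>d_v\,r_{\max}$.
- **(F3)** *Processing mass $x$ lowers $r_{\rm sum}$ by $\alpha x$.* The push removes $x$ and puts back $(1-\alpha)x$.

**The $\ell_1$-Error Bound.** We recall the standard reason that the output answers the query [1, 5]; the time analysis does not use it. Conditioning on the first step of the walk gives $\vec\pi_v=\alpha\vec e_v+\frac{1-\alpha}{d_v}\sum_{u\in N_{out}(v)}\vec\pi_u$, where $\vec e_v$ is the indicator vector of $v$. Hence each push preserves the identity $\vec\pi_s=\hat\pi_s+\sum_v r(s,v)\,\vec\pi_v$. The error therefore equals $r_{\rm sum}$, which is at most $\lambda$ once no node is active.

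## 4 A Simpler Analysis of Forward Push

We prove the main theorem of Wu et al. [6, Theorem 4.3].

**Theorem 4.1.** *Let $0<r_{\max}<\frac1{2m}$ and $\lambda=m\,r_{\max}$. Then FIFO-FwdPush terminates in $O(m\log\frac1\lambda)$ time.*

**The Batches.** A *batch* is any sequence of consecutive pushes of total cost at least $m$.

**An Overview of the Analysis.** A full sweep spends $d_v$ on every node $v$ and processes all the residue. A batch may skip an inactive node, but it then spends that node's $d_v$ on active nodes, where the same cost processes more mass. So a batch does at least as well as a sweep.

**Lemma 4.2.** *A batch that starts with $r_{\rm sum}=R$ processes mass at least $R$. By (F3), it therefore ends with $r_{\rm sum}\le(1-\alpha)R$.*

We first derive the theorem and then prove the lemma.

**Proof of Theorem 4.1.** Cut the execution into batches, closing each one as soon as its cost reaches $m$. A push costs between $1$ and $m$, so each batch costs less than $2m$. Any pushes left over at the end cost less than $m$ in total.

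Suppose there is a $(k+1)$-th batch. By Lemma 4.2, it starts with $r_{\rm sum}\le(1-\alpha)^k$. By (F2) and (F3), it lowers $r_{\rm sum}$ by at least $\alpha m\,r_{\max}=\alpha\lambda$. Since $r_{\rm sum}$ stays nonnegative,
$$
\alpha\lambda\le(1-\alpha)^k .
$$
As $\alpha$ is constant and $\lambda<\frac12$, there are only $O(\log\frac1\lambda)$ batches. The total cost is thus $O(m\log\frac1\lambda)$. ∎

**Proof of Lemma 4.2.** Let $S$ be the set of nodes in $Q$ when the batch starts, and let $r(s,\cdot)$ denote the residues at that moment.

The queue is first-in-first-out and $\sum_{v\in S}d_v\le m$, so the batch begins with one push on each node of $S$. A residue cannot fall while its node waits in $Q$. These pushes therefore process at least
$$
\sum_{v\in S}r(s,v).
$$

The other pushes of the batch cost at least $m-\sum_{v\in S}d_v=\sum_{v\notin S}d_v$. By (F2), they process at least
$$
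\sum_{v\notin S}d_v\,r_{\max}\;\ge\;\sum_{v\notin S}r(s,v),
$$
where the inequality holds because the nodes outside $S$ were inactive, by (F1). The two amounts add up to at least $R$. ∎

**A Running Example.** Take three nodes with $N_{out}(a)=\{b,c\}$, $N_{out}(b)=\{a\}$ and $N_{out}(c)=\{a,b\}$, so that $m=5$. Let $s=a$, $\alpha=0.2$ and $r_{\max}=0.099$. After pushes on $a,b,c,a$, the residues are $(0,\,0.352,\,0.192)$ and only $b$ is active.

The next pushes, on $b,a,b,c$, cost $6$ and form a batch. The first of them processes the $0.352$ at $b$. The others cost at least $d_a+d_c=4$, so they process at least $0.396$. This is the most that the inactive nodes $a$ and $c$ could have held.

## 5 Explicit Constants

Theorem 4.1 is now proved. This section shows that the same lemma also recovers the dependence on $\alpha$ that is implicit in [6]. On graphs without self-loops, it recovers the constants as well.

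**Theorem 5.1.** *For every integer $k\ge0$, the total cost of FIFO-FwdPush satisfies*
$$
T\le 2km+\frac{(1-\alpha)^k}{\alpha\,r_{\max}}.
$$
*If $G$ has no self-loops, then $2km$ can be replaced by $km$.*

**Proof.** Cut the execution as in Section 4. If there are fewer than $k$ batches, then $T\le 2km$. Otherwise, the first $k$ batches cost at most $2km$ and leave $r_{\rm sum}\le(1-\alpha)^k$. By (F2) and (F3), the remaining cost $T'$ satisfies $\alpha\,r_{\max}T'\le(1-\alpha)^k$. This proves the first claim.

Without self-loops, we can cut inside a push and make every batch cost exactly $m$. View a push on $v$ as $d_v$ unit-cost edge updates, each processing mass $x/d_v>r_{\max}$. Count the mass of its pending updates as part of $r_{\rm sum}$. Then (F2) and (F3) hold for single updates.

It remains to check Lemma 4.2 for a batch that starts with $j<d_v$ updates of $v$ pending. At that moment $Q$ is still the set $S$ of active nodes. Since $v$ has no self-loop, $r(s,v)=0$ and $v\notin S$. Hence $j+\sum_{u\in S}d_u\le m$, so the batch finishes the pending updates and then pushes all of $S$. This processes at least the pending mass plus the residues of $S$. At least $\sum_{u\notin S\cup\{v\}}d_u$ updates remain, and they cover the other residues as before. Repeating the first paragraph with these batches gives the second claim. ∎

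**Remark.** The choice $k=0$ gives the bound $\frac1{\alpha r_{\max}}$ of [1]. The choice $k=\lceil\frac1\alpha\ln\frac1\lambda\rceil$ gives $T=O(\frac m\alpha\log\frac1\lambda)$ with an absolute constant. Without self-loops it gives
$$
T\le\frac m\alpha\ln\frac1\lambda+m+\frac m\alpha,
$$
which is exactly the sum of the bounds for the two phases in [6].

## 6 Other Related Work

Theorem 4.1 is due to Wu et al. [6], whose proof is the closest to ours. Their Observation 1 also exploits the fact that active nodes hold more residue per edge than inactive ones. They use it to scale the progress of a queue pass by its cost. We use it to let the pushes *after* the pass pay for the nodes that the pass omitted, which makes the contraction factor constant.

Two other ingredients are known. Charging cost against the decrease of $r_{\rm sum}$, through (F2) and (F3), is the argument of Andersen et al. [1]. Hong, Huynh and Mathieu [4, Theorems 1 and 2] observed that the residue contracts by $1-\alpha$ over any period in which *every* node is pushed, because residues do not fall while they wait. The first half of our proof of Lemma 4.2 applies that observation to the queue. The second half replaces their condition that every node be pushed by a condition on cost alone. We are not aware of an earlier statement of this lemma.

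Boldi and Vigna [2] discuss first-in-first-out and priority queues for the push method. Chen et al. [3] refine the ratio inequality of [6] by replacing $m$ with the total degree of the nodes of nonzero residue. Zhou et al. [8] bound the time on undirected graphs by averages, over the iterations, of the active volume and the processed fraction of the residue. These bounds depend on the particular execution, and we do not reprove them. Yang et al. [7] survey the wider area.

## 7 Conclusion

We have reproved the $O(m\log\frac1\lambda)$ bound for FIFO-FwdPush by dividing its execution according to cost. Each batch shrinks the total residue by the factor of a Power Iteration sweep, and each batch must also remove at least $\alpha\lambda$ of it. Both can hold for only $O(\log\frac1\lambda)$ batches.
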